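\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\f}{\mathcal F}
\newcommand{\rg}{\mathrm{R}\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\fil}{\operatorname{Fil}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[The semistable conjecture for almost proper varieties]{The semistable
conjecture for almost proper rigid analytic varieties: a short proof}
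\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shao's semistable comparison theorem for the
complement of a strictly normal crossing divisor in a proper smooth rigid
analytic variety. The main step is that, once $t$ is inverted, removing the
divisor does not change the cohomology of the period sheaf $\B$. We deduce this
from homotopy invariance and a Mayer-Vietoris sequence on $(\mathbb P^1)^r$.
The proof uses no Gysin maps, no duality and no compact supports, and it does
not assume the proper case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a new proof of the comparison between the $p$-adic \'etale
cohomology and the Hyodo-Kato cohomology of an almost proper rigid analytic
variety. The semistable isomorphism, its compatibility with filtrations and the
associated short exact sequence all come from one map of sheaves,
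$\widehat\Z_p\to\B$.

Fix a complete discretely valued field $K$ of mixed characteristic $(0,p)$
whose residue field $k$ is perfect. Put $C=\widehat{\overline K}$ and
$\mathscr G_K=\operatorname{Gal}(\overline K/K)$. We write $F^{\nr}$ for the
maximal unramified extension of $W(k)[1/p]$ and $\breve F$ for its completion.

\subsection{Semistable conjecture for open varieties}

The semistable conjecture of Fontaine and Jannsen predicts that \'etale and
Hyodo-Kato cohomology become isomorphic over $B_{\st}$. It was proved by Tsuji
\cite{Tsu} for proper semistable schemes, and Beilinson \cite{Bei} gave a proof
for arbitrary algebraic varieties. For proper rigid analytic varieties it was
first obtained in the presence of a good or semistable model
\cite{CN17,BMS,CK}, and then without a model by Pierre Colmez and Wies{\l}awa
Nizio{\l} \cite{CN5} and by Guido Bosco \cite{Bos}.

On an open variety, \'etale and pro-\'etale cohomology are very different. The
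pro-\'etale form of the conjecture for almost proper varieties is proved in
\cite{CN5}. The \'etale form is the following theorem of Xinyu Shao
\cite[Theorem 1.2]{Sha}.

\begin{theorem}[Theorem \ref{ss}]\label{main}
Let $Z$ be a strictly normal crossing divisor in a proper smooth rigid analytic
variety $X$ over $C$. Give $X$ the log structure defined by $Z$, put $U=X-Z$,
and let $i\ge0$.

(1) There is a functorial $B_{\st}$-linear isomorphism
$$\alpha^i_{\st}(U):H^i_{\et}(U,\Q_p)\otimes_{\Q_p}B_{\st}\xrightarrow{\simeq}
H^i_{\HK}(U)\otimes_{F^{\nr}}B_{\st}$$
compatible with $\varphi$ and $N$. Its base change to $B_{\dR}$ is a filtered
isomorphism
$$H^i_{\et}(U,\Q_p)\otimes_{\Q_p}B_{\dR}\xrightarrow{\simeq}
H^i_{B_{\dR}^+}(X)\otimes_{B_{\dR}^+}B_{\dR},$$
where the logarithmic $B_{\dR}^+$-cohomology $H^i_{B_{\dR}^+}(X)$ is filtered by
the images of the groups $H^i(\fil^r\rg_{B_{\dR}^+}(X))$.

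(2) For every $r\ge i$ there is an exact sequence
$$0\to H^i_{\et}(U,\Q_p(r))\to
(H^i_{\HK}(U)\otimes_{F^{\nr}}B_{\st}^+)^{N=0,\varphi=p^r}\to
H^i_{B_{\dR}^+}(X)/\fil^r\to0.$$

If $(X,Z)$ is defined over $K$, all these maps are $\mathscr G_K$-equivariant.
\end{theorem}

\begin{rem}
Only the proof is new. The paper \cite{Sha} also contains a GAGA theorem for
Hyodo-Kato cohomology, which we neither use nor reprove.
\end{rem}

\subsection{The proof of the semistable conjecture}

In \cite{Sha} the theorem is reduced to the proper case by Gysin sequences.
This requires compactly supported Hyodo-Kato cohomology, its open-closed
sequence, Poincar\'e duality on both sides, and the compatibility of the period
map with products and traces. The syntomic period map must then be compared
with an independently constructed de Rham period map. A second approach,
through a logarithmic syntomic cohomology with values in Vector Spaces, is
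announced in \cite[Remark 1.3]{Sha}.

We replace all of this by the following statement, which compares the pro-Kummer
\'etale cohomology of $X$ with the pro-\'etale cohomology of $U$.

\begin{prop}[Proposition \ref{boundary}]\label{key}
Restriction induces isomorphisms $H^i(X,\B)[1/t]\simeq H^i(U,\B)[1/t]$. For this
it suffices that $X$ be quasi-compact.
\end{prop}

The argument has three steps.

\begin{itemize}
\item Homotopy invariance: Proposition \ref{key} holds for
$S\times\A^r\subset S\times(\mathbb P^1)^r$ with $S$ affinoid, because both
sides are the cohomology of $S$.
\item Mayer-Vietoris: the corner at infinity of $S\times(\mathbb P^1)^r$ is the
local model of a point where $r$ components of a divisor meet. Away from this
corner fewer components meet. Induction on $r$ gives Proposition \ref{key}.
\item The period map: after inverting $t$ we have
$$H^i_{\et}(U,\Q_p)\otimes B\simeq H^i(X,\B)\simeq H^i(U,\B)\simeq
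(H^i_{\HK}(U)\otimes B_{\log})^{N=0}.$$
The first isomorphism comes from the primitive comparison theorem
\cite{DLLZ}, and the last from Bosco's description of $B$-cohomology
\cite{Bos}. The rest is linear algebra over period rings.
\end{itemize}

These two cited theorems are the substantial inputs, and both have counterparts
in the original proof. The primitive comparison theorem underlies the
logarithmic de Rham comparison quoted in \cite{Sha}. Bosco's theorem takes the
place of the basic comparison theorem of \cite{CN4}. Like the latter, it is a
pro-\'etale statement about arbitrary smooth varieties, and it involves neither
a boundary divisor nor $H^i_{\et}(U,\Q_p)$.

The results closest to Proposition \ref{key} are also due to Shao. For
$\B_{\dR}$ and varieties defined over $K$, the analogous statement is
\cite[Corollary 1.3]{ShaB}. For integral sheaves such as $\A_{\inf}$, an almost
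version is proved in \cite{ShaO}, by an explicit computation on the tubular
neighborhoods that Kiehl \cite{Kie} introduced for de Rham cohomology. It is
noted there that this version fails for $\A_{\inf}[1/p]$. The idea of combining
excision with invariance under $\A^1$, or under $(\mathbb P^1,\infty)$, is
borrowed from motivic homotopy theory \cite{MV,BPO}. Our third step follows the
treatment of proper varieties in \cite{BMS,LB,Bos} and the formalism of
\cite[Chapter 10]{FF}.

\subsection{Structure of the article}

Section 2 states the results that we quote and draws some formal consequences.
Section 3 proves Proposition \ref{key}, and Section 4 deduces Theorem
\ref{main}.

\subsection*{Notation and conventions}

Rigid analytic varieties are viewed as adic spaces, and are separated and
paracompact. A \emph{pair} is a quasi-compact smooth variety $X$ over $C$ with
a strictly normal crossing divisor, possibly empty. We regard it as a log adic
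space and write $X^\circ$ for the complement of the divisor. The basic examples
are $\square=(\mathbb P^1,\infty)$ and the closed polydisc $\Delta^r$ with its
coordinate hyperplanes. The letter $S$ always denotes a smooth affinoid with
empty divisor.

We write $\rg(X,-)$ for pro-Kummer \'etale cohomology and $\rg_{\dR}(X)$ for
logarithmic de Rham cohomology. In the absence of a divisor these are
pro-\'etale and ordinary de Rham cohomology. As usual,
$$\rg_{\et}(U,\Z_p)=R\lim\nolimits_n\rg_{\et}(U,\Z/p^n)=\rg(U,\widehat\Z_p),
\qquad H^i_{\et}(U,\Q_p)=H^i_{\et}(U,\Z_p)[1/p].$$
The element $t$ is always inverted \emph{after} taking cohomology. Almost
mathematics refers to the maximal ideal of $\OO_C$ or $\OO_C^\flat$. Solid
structures are used only to apply Theorem \ref{bosco}.

\section{Preliminaries}

In this section we collect the known results on which the proof rests.

\subsection{Period rings}

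Choose $p^\flat=(p,p^{1/p},\dots)\in\OO_C^\flat$ and put
$\xi=p-[p^\flat]\in A_{\inf}$. The ring $B$ of Fargues and Fontaine is
$$B=\lim\nolimits_nA_n[1/p],\qquad
A_n=A_{\inf}\Big[\frac{p}{[p^\flat]^{1/p^n}},\frac{[p^\flat]^{p^n}}{p}\Big]^\wedge_p.$$
The ring $B^+=\bigcap_n\varphi^n(B^+_{\mathrm{cr}})$ contains $t$ and is a
subring of both $B$ and $B^+_{\mathrm{cr}}$. We have $B_{\log}=B[u]$ and
$B^+_{\st}=B^+_{\mathrm{cr}}[u]$, where $u=\log[p^\flat]$, $\varphi(u)=pu$ and
$N=-d/du$. Both rings map to $B_{\dR}^+$ by $u\mapsto\log([p^\flat]/p)$.

We need three standard facts from \cite{FF}. The first is the fundamental exact
sequence
\begin{equation}\label{fund}
0\to\Q_pt^r\to B[1/t]^{\varphi=p^r}\to B_{\dR}/t^rB^+_{\dR}\to0.
\end{equation}
The second describes the zeros of $t$ in terms of $\theta:B\to C$:
\begin{equation}\label{zeros}
tB=\bigcap\nolimits_{n\in\Z}\varphi^n(\ker\theta).
\end{equation}
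The third is that, for an isocrystal $E$ over $F^{\nr}$, the space
$(E\otimes R)^{\varphi=1}$ is the same for $R=B$, $B^+$ and
$B^+_{\mathrm{cr}}$. Applying it to twists of $E$, one power of $u$ at a time,
we get
\begin{equation}\label{eigen}
(E\otimes B_{\log})^{\varphi=p^r}=(E\otimes B^+[u])^{\varphi=p^r}
=(E\otimes B^+_{\st})^{\varphi=p^r}.
\end{equation}

\subsection{Pairs and their period sheaves}

We use Kiehl's tubular neighborhoods in the following form.

\begin{theorem}[{\cite[Theorem 1.18]{Kie}}]\label{kiehl}
A point of a pair that lies on exactly $r$ components of the divisor has an
open neighborhood isomorphic, as a pair, to some $S\times\Delta^r$.
\end{theorem}

A \emph{chart} of an affinoid pair is a strict morphism to $\Delta^d$ that is a
composite of rational embeddings and finite \'etale maps.

\begin{theorem}[{\cite[\S4.6, Theorem 5.4.3, \S6.1, Theorem 6.2.1]{DLLZ}}]
\label{dllz}
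Let $X$ be a pair.

(i) Restriction gives $\rg(X,\Z/p^n)\simeq\rg_{\et}(X^\circ,\Z/p^n)$, and hence
$\rg(X,\widehat\Z_p)\simeq\rg_{\et}(X^\circ,\Z_p)$.

(ii) If $X$ is proper, then $H^*(X,\mathbb F_p)$ is finite and
$\rg(X,\mathbb F_p)\otimes\OO_C/p\to\rg(X,\OO^+/p)$ is an almost isomorphism.

(iii) If $X$ has a chart, then adjoining all roots of the coordinates gives a log
affinoid perfectoid Galois cover with group $\Gamma=\widehat\Z(1)^d$. If
$(R_\infty,R_\infty^+)$ is its perfectoid ring, then
$\rg_{\mathrm{cts}}(\Gamma,R_\infty^+/p)\to\rg(X,\OO^+/p)$ is an almost
isomorphism.
\end{theorem}

Let $B_*$ stand for $B$ or $B_{\dR}^+$, and let $A$ run through the rings $A_n$
or the rings $A_{\inf}/\xi^n$ accordingly. In both cases $A$ has no
$p$-torsion, $A/p$ is killed by a power of $p^\flat$, and $[p^\flat]$ is
invertible in $A[1/p]$. With $\A_{\inf}=W(\widehat\OO^{\flat+})$, the
corresponding period sheaf $\B$ or $\B_{\dR}^+$ is
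$$\B_*=R\lim\nolimits_A\,(\A_{\inf}\otimes^L_{A_{\inf}}A)^\wedge_p[1/p].$$
This agrees with the usual underived definition, since $\widehat\OO^{\flat+}$
is flat over $\OO_C^\flat$ and almost acyclic on log affinoid perfectoid
objects. The next lemma is the customary passage from $\OO^+/p$ to period
sheaves, as in \cite{Sch13}.

\begin{lem}\label{transfer}
(1) If a morphism of pairs induces an almost isomorphism on $\rg(-,\OO^+/p)$,
then it induces a quasi-isomorphism on $\rg(-,\B_*)$.

(2) If $X$ is a proper pair, then
$H^i_{\et}(X^\circ,\Q_p)\otimes_{\Q_p}B_*\xrightarrow{\simeq}H^i(X,\B_*)$.
\end{lem}

\begin{proof}
For $Q\in D(A_{\inf})$ put $\Phi(Q)=R\lim_A(Q\otimes^LA)^\wedge_p[1/p]$, so that
$\Phi(A_{\inf})=B_*$. A pair $X$ is quasi-compact and separated, so its
cohomology commutes with filtered colimits. Hence $\rg(X,-)$ commutes with
inverting $p$. It also commutes with $\otimes^L_{\OO_C^\flat}A/p$, because a
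module over a valuation ring is a filtered colimit of perfect modules. Thus
$\rg(X,\B_*)=\Phi(\rg(X,\A_{\inf}))$.

Suppose that $Q\otimes^L_{A_{\inf}}\OO_C/p$ is almost zero. Each $A/p^m$ is a
finite successive extension of modules over $A_{\inf}/(p,[p^\flat])=\OO_C/p$.
So the cohomology of $Q\otimes^LA/p^m$ is killed by $[a]$ for every $a$ in the
maximal ideal of $\OO_C^\flat$. By the Milnor sequence, the cohomology of
$(Q\otimes^LA)^\wedge_p$ is killed by $[p^\flat]^2$. Therefore $\Phi(Q)=0$.

For (1), take for $Q$ the cone of the pullback on $\rg(-,\A_{\inf})$. For (2),
take the cone of
$\rg(X,\widehat\Z_p)\otimes^L_{\Z_p}A_{\inf}\to\rg(X,\A_{\inf})$ and use Theorem
\ref{dllz}, which also shows that $\rg(X,\widehat\Z_p)$ is perfect.
\end{proof}

\subsection{$B$-cohomology and $B_{\dR}^+$-cohomology}

Let $Y$ be a pair or a smooth variety over $C$, and let $\nu$ be the projection
from its pro-Kummer \'etale site to its \'etale site. As $\B_*$ has no
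$t$-torsion, $R\nu_*\B_*$ is represented by a complex $\mathcal K$ of
$t$-torsion-free sheaves in degrees $\ge0$. Put
$$(\eta_t\mathcal K)^n=\{x\in t^n\mathcal K^n: dx\in t^{n+1}\mathcal K^{n+1}\},
\qquad\fil^r\eta_t\mathcal K=\eta_t\mathcal K\cap t^r\mathcal K.$$
The filtered complex $\rg_{B_*}(Y)$ is by definition
$\rg(Y_{\et},\eta_t\mathcal K)$; see \cite[Definition 1.2]{Bos} and
\cite[Definition 5.7]{ShaB}. One may equally use the Kummer \'etale site, since
its pushforward to $Y_{\et}$ is exact on sheaves of $\Q$-vector spaces.

Two properties follow directly from the definition. First,
$\mathcal K^n/(\eta_t\mathcal K)^n$ is killed by $t^{n+1}$. So the kernel and
cokernel of $H^i_{B_*}(Y)\to H^i(Y,\B_*)$ are killed by a power of $t$, and
\begin{equation}\label{eta1}
H^i_{B_*}(Y)[1/t]\xrightarrow{\simeq}H^i(Y,\B_*)[1/t].
\end{equation}
Second, the complex $t^r\mathcal K/\fil^r\eta_t\mathcal K$ vanishes in degrees
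$<r$, and its differential is injective in degree $r$. So it lies in $D^{>r}$,
and
\begin{equation}\label{eta2}
H^i(\fil^r\rg_{B_*}(Y))\xrightarrow{\simeq}H^i(Y,t^r\B_*)\qquad\text{for }i\le r.
\end{equation}

We also recall that $B_{\dR}^+$-cohomology deforms de Rham cohomology
\cite[Theorem 5.13(1)]{ShaB}: naturally in $Y$,
\begin{equation}\label{modt}
\rg_{B_{\dR}^+}(Y)\otimes^L_{B_{\dR}^+}C\simeq\rg_{\dR}(Y).
\end{equation}

\subsection{Hyodo-Kato cohomology}

For a smooth variety $Y$ over $C$, let $\rg_{\HK}(Y)$ be the Hyodo-Kato
cohomology of \cite{CN4}, a complex of $(\varphi,N)$-modules over $F^{\nr}$. Let
$\rg_{\HK,\breve F}(Y)$ be its completed version.

\begin{theorem}[{\cite[Theorems 1.4 and 3.14]{Bos}}]\label{bosco}
Let $Y$ be a connected smooth variety over $C$. There are natural
quasi-isomorphisms of complexes of solid modules

(i) $\rg_{\HK,\breve F}(Y)\otimes^{L_\blacksquare}_{\breve F}C\simeq\rg_{\dR}(Y)$;

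(ii) $\rg_B(Y)\simeq
[\rg_{\HK,\breve F}(Y)\otimes^{L_\blacksquare}_{\breve F}B_{\log}]^{N=0}$,
compatible with $\varphi$;

(iii) $\rg_B(Y)\otimes^{L_\blacksquare}_BB_{\dR}^+\simeq\rg_{B_{\dR}^+}(Y)$,
induced by $\B\to\B_{\dR}^+$.

\noindent Under (ii), the map (iii) is the Hyodo-Kato isomorphism over
$B_{\dR}^+$. If $Y$ is defined over $K$, then (ii) and (iii) are
$\mathscr G_K$-equivariant.
\end{theorem}

We apply this componentwise to varieties with finitely many components. For
partially proper $Y$, the isomorphism (i) also has a version over $F^{\nr}$
(see \cite{CN4} and \cite[\S2.3]{CNs}):
\begin{equation}\label{nr}
H^i_{\HK}(Y)\otimes^\blacksquare_{F^{\nr}}C\simeq H^i_{\dR}(Y).
\end{equation}

\section{Geometric properties}

In this section we compare the cohomology of a pair $X$ with that of $X^\circ$.
Properness of $X$ is not needed.

\subsection{Mayer-Vietoris property}

Let $\f$ be a contravariant functor from pairs and open immersions to
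$D^{\ge0}(\Z)$. We say that $\f$ has the \emph{Mayer-Vietoris property} if
$\f(\varnothing)=0$ and every cover $X=X_1\cup X_2$ by quasi-compact opens gives
a distinguished triangle
$$\f(X)\to\f(X_1)\oplus\f(X_2)\to\f(X_1\cap X_2).$$

\begin{lem}\label{mv}
Suppose that $\f$ has the Mayer-Vietoris property, and that
$\f(S\times\square^r)=0$ for all smooth affinoids $S$ and all $r\ge0$. Then
$\f=0$.
\end{lem}

\begin{proof}
Let $\mathcal P_r$ be the class of pairs in which no point lies on more than $r$
components of the divisor. It is stable under passing to quasi-compact opens.
We show by induction that $\f$ vanishes on $\mathcal P_r$, starting from
$\mathcal P_{-1}=\{\varnothing\}$.

Assume that $\f$ vanishes on $\mathcal P_{r-1}$. Cover $S\times\square^r$ by
$$X_1=\{|T_j|\ge1\text{ for all }j\}\simeq S\times\Delta^r,\qquad
X_2=\{|T_j|\le1\text{ for some }j\}.$$
Both $X_2$ and $X_1\cap X_2$ belong to $\mathcal P_{r-1}$. Hence
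$\f(S\times\Delta^r)\simeq\f(S\times\square^r)=0$. By Theorem \ref{kiehl}, every
$X\in\mathcal P_r$ therefore has a finite cover by quasi-compact opens on which
$\f$ vanishes.

Suppose that $\f$ does not vanish on $\mathcal P_r$, and let $n$ be the least
integer such that $H^n\f(X)\ne0$ for some $X\in\mathcal P_r$. Then $H^{n-1}\f$
vanishes on all quasi-compact opens of this $X$. By the Mayer-Vietoris property
and induction on the number of opens, $H^n\f(X)\to\bigoplus_jH^n\f(X_j)$ is
injective for every finite cover by quasi-compact opens $X_j$. The cover found
above gives a contradiction.
\end{proof}

\subsection{Homotopy invariance}

We now compute the cohomology of the test objects in Lemma \ref{mv}.

\begin{prop}\label{homotopy}
Let $S$ be a smooth affinoid and $r\ge0$. Pullback gives quasi-isomorphisms

(1) $\rg_{\dR}(S)\simeq\rg_{\dR}(S\times\square^r)$ and
$\rg_{\dR}(S)\simeq\rg_{\dR}(S\times\A^r)$;

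(2) $\rg(S,\B)[1/t]\simeq\rg(S\times\A^r,\B)[1/t]$;

(3) $\rg(S,\B)\simeq\rg(S\times\square^r,\B)$.
\end{prop}

\begin{proof}
(1) The first claim holds because $\rg(\mathbb P^1,\OO)=C$ in the analytic
topology, while $\Omega^1_{\mathbb P^1}(\log\infty)=\OO(-1)$ has no cohomology.
For the second, $S\times\A^r$ is quasi-Stein, so its de Rham cohomology is
computed by the Fr\'echet spaces of global forms. The operator
$T^ndT\mapsto T^{n+1}/(n+1)$ is continuous on entire series, because
$|n+1|^{-1}$ grows at most polynomially. Using it for one variable at a time,
we see that pullback is a continuous homotopy equivalence. In particular it is
a quasi-isomorphism of solid complexes.

(2) Let $Q$ be the cone of
$\rg_{\HK,\breve F}(S)\to\rg_{\HK,\breve F}(S\times\A^r)$. By (1) and Theorem
\ref{bosco}(i), $Q\otimes^{L_\blacksquare}_{\breve F}C=0$. As $\breve F$ is
discretely valued, it is a direct summand of the Banach space $C$, so $Q=0$.
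Theorem \ref{bosco}(ii) now gives $\rg_B(S)\simeq\rg_B(S\times\A^r)$, and we
conclude by \eqref{eta1}.

(3) We claim that the K\"unneth map
\begin{equation}\label{kunneth}
\rg(W,\OO^+/p)\otimes^L_{\OO_C/p}\rg(W',\OO^+/p)\to\rg(W\times W',\OO^+/p)
\end{equation}
is an almost isomorphism for $W=S$ and $W'=\square^r$.

Suppose first that $W$ and $W'$ are affinoid pairs with charts, and apply
Theorem \ref{dllz}(iii). The cover attached to the product chart is the product
of the two covers. Its group is $\Gamma\times\Gamma'$, and its integral ring
modulo $p$ is almost $R^+_\infty/p\otimes_{\OO_C/p}R'^+_\infty/p$
\cite[Proposition 6.18]{Sch12}. Now
$\rg_{\mathrm{cts}}(\Gamma,R^+_\infty/p)$ is the Koszul complex of $\Z_p(1)^d$
acting on the invariants of the prime-to-$p$ part of $\Gamma$. These invariants
are the direct summand of $R^+_\infty/p$ cut out by averaging. So they are flat
over $\OO_C/p$ and compatible with the tensor product. The Koszul complex for
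$\Gamma\times\Gamma'$ is thus the tensor product of the two Koszul complexes,
which are bounded complexes of flat modules. Hence \eqref{kunneth} is an almost
isomorphism in this case.

Now cover $S$ by finitely many rational subsets with charts
\cite[Lemma 5.2]{Sch13}, and cover $\square^r$ by its $2^r$ standard polydiscs.
The latter have charts too: on a disc without divisor, use $T\mapsto1+pT$. In
both covers, each finite intersection is a rational subset of a member, so it
has a chart. The claim follows by taking finite \v Cech complexes.

Finally, $\rg_{\et}(\A^r,\mathbb F_p)=\mathbb F_p$ by comparison with algebraic
\'etale cohomology \cite[\S3.8]{Hub}. By Theorem \ref{dllz}(i) and (ii),
$\rg(\square^r,\OO^+/p)$ is then almost $\OO_C/p$. So \eqref{kunneth} says that
$S\times\square^r\to S$ induces an almost isomorphism on $\rg(-,\OO^+/p)$, and
Lemma \ref{transfer}(1) applies.
\end{proof}

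\subsection{Removing the divisor}

The first part of the next proposition is the key to Theorem \ref{main}. The
other two are known \cite{Kie,ShaB}, and come out of the same argument.

\begin{prop}\label{boundary}
For every pair $X$, restriction gives quasi-isomorphisms

(1) $\rg(X,\B)[1/t]\simeq\rg(X^\circ,\B)[1/t]$;

(2) $\rg_{\dR}(X)\simeq\rg_{\dR}(X^\circ)$;

(3) $\rg_{B_{\dR}^+}(X)\simeq\rg_{B_{\dR}^+}(X^\circ)$.

\noindent Filtrations are disregarded in (2) and (3).
\end{prop}

\begin{proof}
In cases (1) and (2), let $\f(X)$ be the fiber of the restriction map. It lies
in $D^{\ge0}$ and has the Mayer-Vietoris property. For $X=S\times\square^r$ we
have $X^\circ=S\times\A^r$, and restriction commutes with pullback from $S$. So
$\f(S\times\square^r)=0$ by Proposition \ref{homotopy}, and $\f=0$ by Lemma
\ref{mv}.

For (3), let $Y$ be $X$ or $X^\circ$. The modules $H^i(Y,\B_{\dR}^+)$ are derived
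$t$-complete. The modules $H^i_{B_{\dR}^+}(Y)$ map to them with kernel and
cokernel killed by a power of $t$, so they are derived $t$-complete as well. It
therefore suffices to check (3) modulo $t$, where it becomes (2) by
\eqref{modt}.
\end{proof}

\section{Application to the semistable conjecture}

In this section $X$ is a proper pair, $U=X^\circ$ and $i\ge0$. We put
$$V=H^i_{\et}(U,\Q_p),\qquad D=H^i_{\HK}(U),\qquad M=H^i_B(U),\qquad
\Lambda=H^i_{B_{\dR}^+}(X).$$
Tensor products with $V$ are over $\Q_p$, and those with $D$ are over
$F^{\nr}$.

\subsection{Finiteness}

We first restate Theorem \ref{bosco} for $U$ in terms of cohomology groups.

\begin{lem}\label{finite}
The space $D$ is finite dimensional, and $M=(D\otimes B_{\log})^{N=0}$ is a
finite free $B$-module. Moreover,
$$M\otimes_BB_{\log}=D\otimes B_{\log},\qquad
D\otimes B_{\dR}^+=M\otimes_BB_{\dR}^+\simeq H^i_{B_{\dR}^+}(U)\simeq\Lambda.$$
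\end{lem}

\begin{proof}
By Proposition \ref{boundary}(2) and the properness of $X$, the space
$H^*_{\dR}(U)$ is finite dimensional. A countable affinoid cover computes it by
a complex of Fr\'echet spaces, so its solid structure is the natural one, by the
open mapping theorem. By Theorem \ref{bosco}(i) and \eqref{nr}, the spaces
$H^*_{\HK,\breve F}(U)$ and $H^*_{\HK}(U)$ are then finite dimensional, and the
first is the base change of the second.

The operator $N$ is nilpotent on $D$, since $N\varphi=p\varphi N$. The
$B_{\log}$-linear automorphism $\exp(N\otimes u)$ of $D\otimes B_{\log}$
conjugates $1\otimes N$ into the total monodromy operator. So the latter is
surjective, and its kernel is the free $B$-module
$\exp(N\otimes u)(D\otimes B)$. This holds in every degree. The lemma now
follows from Theorem \ref{bosco}(ii), (iii) and Proposition \ref{boundary}(3).
\end{proof}

\subsection{The comparison theorem}

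In the present notation, Theorem \ref{main} reads as follows.

\begin{theorem}\label{ss}
There is an isomorphism $\alpha_{\st}:V\otimes B_{\st}\simeq D\otimes B_{\st}$
of $B_{\st}$-modules, functorial in $U$ and compatible with $\varphi$ and $N$. It
induces a filtered isomorphism $V\otimes B_{\dR}\simeq\Lambda[1/t]$ and, for
$r\ge i$, an exact sequence
$$0\to V(r)\to(D\otimes B_{\st}^+)^{N=0,\varphi=p^r}\to\Lambda/\fil^r\Lambda\to0.$$
These maps are $\mathscr G_K$-equivariant if the pair $X$ is defined over $K$.
\end{theorem}

\begin{proof}
(1) The period map. The map of sheaves $\widehat\Z_p\to\B$ on $U$ induces a
$\varphi$-equivariant map $V\otimes B\to H^i(U,\B)$. It factors as
$$V\otimes B\xrightarrow{\simeq}H^i(X,\B)\to H^i(U,\B).$$
The first arrow is an isomorphism by Lemma \ref{transfer}(2). The second
becomes one after inverting $t$, by Proposition \ref{boundary}(1). Using
\eqref{eta1} we obtain a $\varphi$-equivariant isomorphism
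$$\beta:V\otimes B[1/t]\xrightarrow{\simeq}M[1/t].$$

(2) Passage to $B_{\st}$. By Lemma \ref{finite}, $\beta$ extends to an
isomorphism $V\otimes B_{\log}[1/t]\simeq D\otimes B_{\log}[1/t]$ compatible with
$\varphi$ and $N$. Let $E$ be the isocrystal $V^\vee\otimes_{\Q_p}D$. For large
$m$ we have
$$t^m\beta\in(E\otimes B_{\log})^{\varphi=p^m},\qquad
t^m\beta^{-1}\in(E^\vee\otimes B_{\log})^{\varphi=p^m}.$$
By \eqref{eigen}, both $\beta$ and $\beta^{-1}$ are defined over $B^+[u][1/t]$.
This is a subring of $B_{\st}$, and we define $\alpha_{\st}$ by extending
scalars.

(3) The filtration. Lemma \ref{transfer}(2) and \eqref{eta1}, applied to
$\B_{\dR}^+$ on $X$, give an isomorphism
$$\alpha_{\dR}:V\otimes B_{\dR}\xrightarrow{\simeq}H^i(X,\B_{\dR}^+)[1/t]
\simeq\Lambda[1/t].$$
By Proposition \ref{boundary}(3) and \eqref{eta1}, restriction identifies
$\Lambda[1/t]$ with $H^i(U,\B_{\dR}^+)[1/t]$. Under this identification, both
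$\alpha_{\dR}$ and $\alpha_{\st}\otimes B_{\dR}=\beta\otimes B_{\dR}$ are induced
by $\widehat\Z_p\to\B\to\B_{\dR}^+$ on $U$. So they are equal.

We use this map to identify $V\otimes B_{\dR}$ with $\Lambda[1/t]$, which
contains the free module $\Lambda$. By Lemma \ref{transfer}(2), the image of
$H^i(X,t^r\B_{\dR}^+)$ in this space is $V\otimes t^rB_{\dR}^+$. The inclusion
$\fil^r\eta_t\mathcal K\subset t^r\mathcal K$ and \eqref{eta2} therefore give
\begin{equation}\label{lattice}
\fil^r\Lambda\subset V\otimes t^rB_{\dR}^+\quad\text{for all }r,
\text{ with equality for }r\ge i.
\end{equation}
The $s$-th step of the tensor product filtration on $\Lambda[1/t]$ is
$\sum_rt^{s-r}\fil^r\Lambda$. By \eqref{lattice} it equals
$V\otimes t^sB_{\dR}^+$, so the isomorphism is filtered.

(4) The short exact sequence. Let $r\ge i$. Tensoring \eqref{fund} with $V$,
and using $\beta$ and \eqref{lattice}, we get an exact sequence
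$$0\to V(r)\to M[1/t]^{\varphi=p^r}\to\Lambda[1/t]/\fil^r\Lambda\to0.$$
By Lemma \ref{finite} and \eqref{eigen}, we have
$M^{\varphi=p^r}=(D\otimes B_{\st}^+)^{N=0,\varphi=p^r}$. So it remains to see
that the preimage of $\Lambda/\fil^r\Lambda$ is $M^{\varphi=p^r}$. It clearly
contains $M^{\varphi=p^r}$.

Conversely, let $x\in M[1/t]^{\varphi=p^r}$ have image in $\Lambda$. Let $m\ge0$
be minimal such that $y=t^mx$ lies in $M$, and suppose that $m>0$. Then $y$ maps
to zero in $\Lambda/t\Lambda=M/(\ker\theta)M$. Since $\varphi$ is a semilinear
automorphism of $M$ and $\varphi(y)=p^{r+m}y$, it follows that
$y\in\varphi^n(\ker\theta)M$ for every $n\in\Z$. As $M$ is free, \eqref{zeros}
gives $y\in tM$. This contradicts the choice of $m$, so $x\in M$.

(5) Functoriality and Galois action. The map $\beta$ is built from
$\widehat\Z_p\to\B$ on $U$ and the map \eqref{eta1} for $U$. The
compactification served only to prove that it is bijective. So $\beta$ and
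$\alpha_{\st}$ are functorial for all morphisms between such varieties $U$,
whether or not these extend to the compactifications. If the pair $X$ is defined
over $K$, then the maps of sheaves and of period rings used above commute with
$\mathscr G_K$, as do the isomorphisms of Theorem \ref{bosco}(ii), (iii). Since
$\Q_pt^r=\Q_p(r)$, all the maps in the statement are equivariant.
\end{proof}

\end{document}
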